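\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand\cV{\mathcal V}
\newcommand\cW{\mathcal W}
\newcommand\cU{\mathcal U}
\newcommand\cG{\mathcal G}
\newcommand\cA{\mathcal A}
\newcommand\bV{\mathcal V_{\mathrm b}}
\newcommand\bT{{}^{\mathrm b}T}
\newcommand\CI{\mathcal C^\infty}
\newcommand\bbR{\mathbb R}
\newcommand\pa{\partial}
\newcommand\nul{\operatorname{null}}
\newcommand\Id{\operatorname{Id}}

\begin{document}
\title[Existence of generalized products]{Existence and non-existence of generalized products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{generalized product, triple space, b-fibration, Lie algebroid,
boundary fibration structure, manifold with corners}

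\begin{abstract}
Melrose conjectured that his generalized products account for essentially
all the known pseudodifferential calculi constructed by blow-up. We show
that every Lie algebra obtained from the b-vector fields by a compatible
sequence of weighted rescalings is the Lie algebroid of a regular
generalized product. This produces the double, triple and all higher spaces
at once for the edge, $\Theta$, fibred cusp, iterated edge, fibred corners,
quasi-fibred boundary and surgery structures, among others. On a manifold
with boundary the construction gives every regularly resolvable Lie algebra
of constant type. At corners there is a further obstruction, already to a
triple space, which we determine exactly for the model edge structures.
\end{abstract}

\maketitle

\section*{Introduction}

The aim of this paper is to make the construction of the double, triple and
higher spaces of geometric microlocal analysis automatic, and to find where
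it must fail. In the programme of \cite{ICM}, a class of degenerate problems
on a compact manifold with corners is encoded in a Lie algebra $\cV$ of
vector fields. Schwartz kernels live on a double space. They are composed
by pull-back and push-forward through a triple space, whose three
projections have to be b-fibrations. Groupoids quantize $\cV$ in great
generality \cite{ALN}, but they do not supply these compact spaces, on which
the full asymptotics of inverses are described. The spaces have been built
by hand, one calculus at a time; see for instance
\cite{Mazzeo,EMM,phi,GH,ARS,AG,QFB}.

In \cite{GP} Melrose axiomatized the outcome of such constructions as a
\emph{generalized product}, a functorial sequence of compact manifolds with
corners. He showed that it determines a Lie algebroid and an algebra of
operators, and conjectured that essentially all the known algebras of this
kind are included. The cases treated there are the b-, semiclassical,
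adiabatic and double semiclassical calculi. Which Lie algebroids occur is
left open. His question of classifying generalized products is recorded in
\cite{KR}.

Our main result, Theorem~\ref{main}, is that every \emph{iterated} Lie
structure is the Lie algebroid of a regular generalized product. Such a
structure is reached from the b-vector fields in finitely many steps. Each
step multiplies the directions transversal to the fibres of a map by powers
of a product of boundary defining functions. The depth of the corners and
the powers are arbitrary, the filtrations they define need not be
integrable, and parameters are allowed. The hypotheses concern only the
single space. In Theorem~\ref{known} they are checked for the standard
calculi, and in this sense the conjecture holds for them;
Remark~\ref{compare} says what is, and is not, claimed about the published
double spaces.

There are two converse results. Theorem~\ref{bdy} classifies the Lie
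algebras of constant type on a manifold with boundary which are resolved by
a regular product. They are exactly the iterated ones. Theorem~\ref{corner}
shows that the ordering of the boundary hypersurfaces which we impose at
corners is forced, for edge structures, by the mere existence of a triple
space. So the word `essentially' cannot be dropped from the conjecture. The
foliated cusp structure of \cite{Rochon} has no regular product unless the
foliation is a fibration. The structure used by Mazzeo and Vasy \cite{MV} on
$\mathrm{SL}(3)/\mathrm{SO}(3)$ has no triple space over their
compactification.

Apart from the cases in \cite{GP}, complete sequences of spaces were
constructed by Melrose and Singer \cite{MS} for the b- and scattering
structures, with an extension to fibred cusps indicated, and by Kottke
\cite{Kottke} for vector spaces. Our initial spaces are a variant of the
ordered products of Kottke and Rochon \cite{KR}, who also announce a uniform
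treatment of a range of calculi. Rescaling is modelled on the blow-up of
groupoids by Debord and Skandalis \cite{DS}. Rather than commute blow-ups,
we define each space as a closure and write down its charts. This method
goes back to Fulton and MacPherson \cite{FM}, and the comparison of all
scales to Ulyanov \cite{Ulyanov}. Weighted configuration spaces of filtered
manifolds are due to Gootjes-Dreesbach \cite{GD}. What is new here is a pair
of properties, of being \emph{ordered} and of \emph{resolving a quotient},
which imply the axioms of a generalized product and survive each rescaling.

Stretched products are recalled in \S\ref{SP} and iterated structures are
defined in \S\ref{IR}. The local tools are collected in \S\ref{EC}. Ordered
products are introduced in \S\ref{OP} and the existence theorem is proved in
\S\ref{RP}. It is applied to the known calculi in \S\ref{KC}. The
classification on manifolds with boundary is in \S\ref{MB} and the
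obstruction at corners in \S\ref{OC}.

\section{Stretched products and Lie structures}\label{SP}

We follow the conventions of \cite[\S2]{GP}. Boundary hypersurfaces are
embedded, our b-maps are interior, and b-fibrations are simple. Thus a
b-fibration is a b-submersion under which the local boundary defining
functions pull back, up to positive factors, to products over disjoint sets
of local boundary defining functions. For positive functions on the interior
we write $f\sim g$ if $f/g$ extends to be smooth and positive, and
$f\lesssim g$ if $f/g$ is bounded. A \emph{monomial} is a function which is
locally $\sim$ a product of integral powers of boundary defining functions.

Throughout, $M$ is a compact connected manifold with corners. To allow for
parameters we fix a b-fibration $P:M\longrightarrow\Lambda$ whose
restriction to the interiors has connected fibres. In the main case
$\Lambda$ is a point. Let $Z_k$ be the $k$-fold fibre product of the
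interior of $M$ over $\Lambda$. The letters $p,q,r$ denote both indices in
$\{1,\dots,k\}$ and the corresponding variables in $M$. A map
$I:\{1,\dots,l\}\longrightarrow\{1,\dots,k\}$ induces a \emph{structure map}
$S_I:Z_k\longrightarrow Z_l$.

\begin{definition}[\cite{GP}]
A \emph{stretched product} over $M$ is a sequence of compact manifolds with
corners $X[k]$, with interiors $Z_k$ and $X[1]=M$, to which all the $S_I$
extend as b-maps. The extension must be a b-fibration with connected fibres
if $I$ is injective, and a p-embedding if $I$ is surjective.
\end{definition}

These are the generalized products whose interiors are fibre products. We
write $\Pi:X[k]\longrightarrow X[k-1]$ for the map omitting the last
variable and $D:X[k-1]\longrightarrow X[k]$ for the map repeating it. The
two projections of $X[2]$ are $\Pi_L=\Pi$ and $\Pi_R$.

A \emph{Lie structure} on a manifold with corners is a locally free
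$\CI$-submodule of the sheaf $\bV$ of b-vector fields, closed under
brackets, whose local bases are pointwise independent in the interior. We
identify it with the corresponding vector bundle.

\begin{definition}\label{resolves}
A stretched product \emph{resolves} a Lie structure $\cV$ on $M$, tangent to
the fibres of $P$, if the following holds. The elements of $\cV$, acting in
the last variable, extend to b-vector fields on each $X[k]$, and they span
$\nul\Pi_*\subset\bT X[2]$ along the diagonal. The product is
\emph{regular} if, for each $k$, the determinant of a local basis of $\cV$
with respect to a local basis of $\nul\Pi_*\subset\bT X[k]$ is a monomial up
to sign.
\end{definition}

By \cite[\S7]{GP}, the condition on $X[2]$ says exactly that $\cV$ is the
Lie algebroid of the product. Regularity in \cite[\S8]{GP} asks that the
quotient of the determinants for $k=2$ and $k=3$ be a monomial on $X[3]$.
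This follows from our condition. Restricted to the diagonal on which the
first and third variables agree, it implies our condition for $k=2$. The
converse results below use Definition~\ref{resolves} only for $k=2$, so they
also hold with the definitions of \cite{GP}.

\section{Iterated rescalings}\label{IR}

Let $\cV$ be a Lie structure. A \emph{quotient} of $\cV$ over an open set
$U$ is a b-map $F:U\longrightarrow B$, with a Lie structure $\cW$ on $B$,
such that $F_*$ extends from the interior to a surjective bundle map
$\cV\longrightarrow F^*\cW$. Local sections of $\cW$ then lift to
$F$-related sections of $\cV$.

\begin{definition}\label{rescaling}
Let $x$ be a smooth monomial, let $F$ be a quotient over a neighbourhood of
$\{x=0\}$, and let $w_1,\dots,w_n$ be positive integers, where $n$ is the
rank of $\cW$. A Lie structure $\cV'$ is a \emph{rescaling of $\cV$ by $x$
along $F$}, with weights $w_j$, if $\cV'=\cV$ where $x>0$ and $B$ is covered
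by open sets $O$, with bases $W_1,\dots,W_n$ of $\cW$, such that
\begin{equation}
\cV'=\{V\in\cV;\ F_*V\in\operatorname{span}(x^{w_j}F^*W_j)\}
\quad\text{over }F^{-1}(O).
\end{equation}
Such bases are called \emph{adapted}.
\end{definition}

If all the weights are $1$ then $\cV'=\nul F_*+x\cV$. This is always a Lie
structure and every basis is adapted.

A second quotient $G:U_G\longrightarrow C$ of $\cV$, onto a Lie structure
$\cU$, can survive a rescaling in two ways. The rescaling is
\emph{transversal} to $G$ if $G$ is still a quotient of $\cV'$ onto $\cU$.
This holds in particular if $x>0$ on $U_G$. The rescaling is \emph{pulled
back} through $G$ if $\cU$ has a rescaling $\cU'$, by some $\bar x$ along
some quotient $\bar F$ onto $(B,\cW)$, with the same weights and adapted
bases, such that
\begin{equation}
x\sim G^*\bar x\text{ on }U_G,\qquad F=\bar F\circ G\text{ near }
U_G\cap\{x=0\}.
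\end{equation}
In that case $G$ is a quotient of $\cV'$ onto $\cU'$.

An \emph{ordering} of $M$ is a partition of its boundary hypersurfaces into
classes, called \emph{colours}, with a linear order on each class. If $x_H$
is a defining function for $H$, the \emph{scales} of a colour are the
constant $1$ and the functions
\begin{equation}
\prod_{H'\ge H}x_{H'},\qquad H\text{ of that colour.}
\end{equation}
For a b-submersion $F:U\longrightarrow B$, a scale is \emph{basic} if,
locally over $B$, it is $\sim$ the pull-back of a monomial. We call $F$
\emph{admissible} if it has the following two properties. First,
$P=P_B\circ F$ for a b-submersion $P_B:B\longrightarrow\Lambda$. Second,
locally over $B$, each boundary defining function of $B$ pulls back to be
$\sim$ a product of integral powers of basic scales. An admissible map is a
quotient of
\begin{equation}
\cV_0=\nul P_*\subset\bV(M)
\end{equation}
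onto $\nul(P_B)_*$.

\begin{definition}\label{iterated}
A Lie structure $\cV$ on $M$ is \emph{iterated} if there are an ordering for
which $P$ is admissible, admissible maps $F_1,\dots,F_N$, and Lie structures
$\cV_0\supset\cV_1\supset\dots\supset\cV_N=\cV$ such that, for each $i$,
\begin{enumerate}
\item $\cV_i$ is a rescaling of $\cV_{i-1}$ along $F_i$ by a ratio of two
scales of the same colour, at least one of which is basic for $F_i$;
\item for each $j>i$ this rescaling is either transversal to $F_j$ or pulled
back through $F_j$.
\end{enumerate}
\end{definition}

The second condition shows inductively that $F_j$ is a quotient of
$\cV_{j-1}$, so the first makes sense. The scale $1$ is always basic.

\section{Exponential coordinates}\label{EC}

Let $W=(W_1,\dots,W_n)$ be a basis of a Lie structure $\cW$ near $y_0\in B$
and set $e_y(u)=\exp(u\cdot W)y$.

\begin{lemma}\label{exp}
For $(y,u,v)$ near $(y_0,0,0)$ the following hold.
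\begin{enumerate}
\item There are vector fields $\tilde W_i=\sum_jA_{ij}(y,u)\pa_{u_j}$, with
$A$ smooth and $A(y,0)=\Id$, which are $e_y$-related to the $W_i$.
\item If $W'$ and $W''$ are also bases near $y_0$, there is a smooth map $c$,
with $c(y,0,0)=0$, such that
$\exp(v\cdot W'')\exp(u\cdot W')y=e_y(c(y,u,v))$.
\item For interior $y$, the map $e_y$ is an injective immersion.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\cW$ is closed under brackets, the flows of its sections act smoothly
on it. The derivative $\pa_{u_i}e_y$ is the value at $e_y(u)$ of
$\int_0^1\exp(tu\cdot W)_*W_i\,dt$. It is therefore a smooth combination of
the $W_j$, with the identity as matrix of coefficients at $u=0$. This gives
(1) and the immersion property. Every section of $\cW$ now lifts to
$u$-space, and the flows of the lifts give (2).

For injectivity take $W'=W''=W$. Any small $u'$ equals $c(y,u,v)$ for a
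small $v$. If $e_y(u)=e_y(u')$ then $v\cdot W$ has an orbit $\gamma$ of
period $1$ through this interior point. In coordinates, $v\cdot W$ has
Lipschitz constant $\ell<1$. As $\dot\gamma$ has mean zero,
$\sup|\dot\gamma|\le\ell\sup|\dot\gamma|$; compare \cite{Yorke}. So $\gamma$
is constant, $v=0$ and $u=u'$.
\end{proof}

Now consider a rescaling as in Definition~\ref{rescaling}. A smooth function
of $(p,u,v)$, $p\in U$, has \emph{order $m$} if it is a sum of smooth
multiples of terms $x(p)^iu^\alpha v^\beta$ with
$i+w\cdot\alpha+w\cdot\beta\ge m$. The next lemma adapts the familiar fact
that exponential coordinates are privileged; compare \cite{Bellaiche}.

\begin{lemma}\label{order}
If $W$, $W'$ and $W''$ are adapted then $c_j(F(p),u,v)$ has order $w_j$ and
$A_{ij}(F(p),u)$ has order $w_j-w_i$.
\end{lemma}

\begin{proof}
Let $J_m$ be the ideal of functions near $y_0$ whose pull-backs are
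divisible by $x^m$; there is no condition if $m\le0$. It is preserved by
$\cW$, since sections of $\cW$ lift to b-vector fields. Say that an operator
has weight $m$ if it is a sum of terms
\[
fW_{i_1}\cdots W_{i_l},\qquad f\in J_{w_{i_1}+\dots+w_{i_l}-m}.
\]
Weights add under composition. Since all three bases are adapted, $W_i'$ and
$W_i''$ have weight $w_i$. Since $\cV'$ is closed under brackets,
$[W_i,W_j]$ has weight $w_i+w_j$. By induction on the length of the
products, an operator $L$ of weight $m$ can therefore be written
\[
L=\sum_\beta f_\beta W^{(\beta)},\qquad f_\beta\in J_{w\cdot\beta-m},
\]
where the $W^{(\beta)}$ are the symmetrized products.

The ray $t\mapsto tu$ is an integral curve of $u\cdot\tilde W$. So at $u=0$
the lift of $W^{(\beta)}$ acts as $\pa_u^\beta$, and the lift of $L$
satisfies $(\tilde Lu_j)(y,0)\in J_{w_j-m}$. The coefficient of
$u^\alpha v^\beta$ in the Taylor series of $c_j$ is of this form, with
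$m=w\cdot\alpha+w\cdot\beta$. Taylor's formula with remainder of degree
$w_j$ proves the first claim. The second follows, since
$A_{ij}=\pa_{v_i}c_j|_{v=0}$ when $W'=W''=W$.
\end{proof}

\begin{definition}\label{resquot}
Let $X$ resolve $\cV$ and let $F$ be a quotient of $\cV$ over $U$. Let $N_F$
be the closure of $\{(p,q)\in Z_2;F(p)=F(q)\}$ in the part of $X[2]$ over
$U\times U$. Then $X$ \emph{resolves $F$} if, near each $\zeta\in N_F$,
there is a smooth map $u$ to $\bbR^n$ with
\begin{equation}\label{u}
u(\zeta)=0,\qquad F(q)=\exp(u(p,q)\cdot W)F(p).
\end{equation}
\end{definition}

By Lemma~\ref{exp} this does not depend on the local basis $W$, and $u$ is
unique near $\zeta$ once $W$ is chosen. A lift of $W_i$ to $\cV$, acting in
$q$, sends $u_j$ to $A_{ij}(F(p),u)$. So the $u_j$ are independent interior
coordinates on $X[2]$, and locally $N_F=\{u=0\}$.

\section{Ordered products}\label{OP}

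Fix an ordering of $M$.

\begin{definition}\label{ordered}
An \emph{ordered product} is a sequence of compact manifolds with corners
$X[k]$, with interiors $Z_k$ and $X[1]=M$, to which the structure maps
extend smoothly. For each $k$ and each colour it is equipped with a finite
set of positive functions on $Z_k$, including $1$, again called scales. For
$k=1$ these are the given ones. We require:
\begin{enumerate}
\item[(O1)] The pull-back of a scale by a structure map is $\sim$ a scale of
the same colour.
\item[(O2)] At each point of $X[k]$ the local boundary defining functions can
be divided into lists $\rho_1,\dots,\rho_l$, one for each colour, such that
up to $\sim$ the scales of that colour are exactly the products
$\rho_1\cdots\rho_i$, $0\le i\le l$.
\item[(O3)] Each $\Pi:X[k]\longrightarrow X[k-1]$ is a b-submersion.
\end{enumerate}
\end{definition}

By (O2), distinct local boundary hypersurfaces through a point are
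distinguished by the scales which vanish on them. So the boundary
hypersurfaces are automatically embedded. Each $\rho_i$ is $\sim$ a ratio of
scales, so by (O1) the structure maps are b-maps and (O3) is meaningful.

\begin{lemma}\label{ordstr}
An ordered product is a stretched product.
\end{lemma}

\begin{proof}
Every injection or surjection is a composite of permutations and the maps
inducing $\Pi$ or $D$, respectively. So we consider these two.

Let $z\in X[k]$, fix a colour, and let $a_i$ be the products in (O2) at
$\Pi(z)$. Then $\Pi^*a_i\sim\rho_1\cdots\rho_{n_i}$ near $z$. The $n_i$
increase strictly, since $\Pi^*(a_i/a_{i-1})$ vanishes at $z$. So boundary
defining functions pull back to products over disjoint blocks, and by (O3)
$\Pi$ is a b-fibration.

Suppose that $z$ is in the image of $D$. For a scale $a$, the ratio
$a/\Pi^*D^*a$ equals $1$ at interior points arbitrarily close to $z$. By
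(O1) and (O2), $a\sim\Pi^*D^*a$ near $z$. Hence every block has one element
and the blocks exhaust the $\rho_i$. So near $z$ the map $\Pi$ is a
projection off interior coordinates, and its section $D$ is a p-embedding.

Finally, let $O$ be an open subset, with connected interior, of the target
of one of the projections. The interior of its preimage is a bundle with
connected fibres, so the preimage has connected closure. Each fibre is a
decreasing intersection of such compact connected sets, and so is connected.
\end{proof}

Our spaces will be closures $\overline Z$ of the images of bounded
embeddings $f:Z\longrightarrow\bbR^N$. A function on $Z$ is \emph{smooth at}
$z\in\overline Z$ if near $z$ it is the restriction of a smooth function on
$\bbR^N$.

\begin{lemma}\label{chart}
Suppose that for each $z\in\overline Z$ there is a diffeomorphism $\Phi$,
from an open subset of $Z$ containing all points of $Z$ near $z$ to an open
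subset of $(0,\infty)^l\times\bbR^m$, with the following properties. It is
smooth at $z$, with $\Phi(z)\in\{0\}\times\bbR^m$. Its image contains the
interior of a neighbourhood $\Omega$ of $\Phi(z)$ in
$[0,\infty)^l\times\bbR^m$. The map $f\circ\Phi^{-1}$ extends smoothly to
$\Omega$. Then $\overline Z$ is a manifold with corners, with interior $Z$
and charts $\Phi$.
\end{lemma}

\begin{proof}
By continuity the extension takes $\Phi(z)$ to $z$, has the smooth left
inverse $\Phi$ near that point, and covers a neighbourhood of $z$ in
$\overline Z$.
\end{proof}

Suppose that, for some finite family of positive functions, all the
quotients $a/(a+a')$ are components of $f$. At $z\in\overline Z$ each ratio
$a/a'$ then has a limit in $[0,\infty]$, and it is smooth at $z$ if the
limit is finite. We say that $a$ and $a'$ have the same \emph{level} at $z$
if the limit is finite and non-zero. The levels are linearly ordered by
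size.

\begin{proposition}\label{base}
If $P$ is admissible, there is a regular ordered product which resolves
$\cV_0$ and every admissible map.
\end{proposition}

\begin{proof}
First let $\Lambda$ be a point. Take as scales on $Z_k$ the pull-backs of
those on $M$. Let $f$ consist of an embedding of $M^k$ and the $a/(a+a')$
for scales of the same colour, and let $X[k]$ be the closure.

Given $z\in X[k]$, use product coordinates at its image in $M^k$. For each
colour and each factor, list the boundary defining functions which vanish
there in decreasing order and form their non-trivial partial products. Up to
$\sim$ these are the scales which vanish at $z$, and in the interior they
may replace the defining functions as coordinates. Choose one of them,
$\lambda_i$, in each level, in decreasing order of size, and put
$\lambda_0=1$. As boundary coordinates take the $\lambda_i/\lambda_{i-1}$.
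As interior coordinates take those of $M^k$ and the ratio of each remaining
partial product to the $\lambda_i$ in its level.

The components of $f$ are smooth in these coordinates. So
Lemma~\ref{chart} applies, (O1) and (O2) hold, and the structure maps are
smooth. The change of variables is linear and invertible on logarithms, so
$\bT X[k]$ is the pull-back of $\bT M^k$. This gives (O3) and shows that $X$
is regular and resolves $\bV(M)$.

Let $F$ be admissible and $\zeta\in N_F$. For a basic scale $a$, the ratio
$a(p)/a(q)$ is bounded above and below on the interior of $N_F$ near
$\zeta$. By (O2), $a(p)\sim a(q)$ near $\zeta$. So if $\xi_i$ and $\eta_j$
are boundary and interior coordinates on $B$, the functions
\[
\log\frac{\xi_i(F(q))}{\xi_i(F(p))},\qquad \eta_j(F(q))-\eta_j(F(p))
\]
are smooth near $\zeta$. They satisfy \eqref{u} for the basis
$\xi_i\pa_{\xi_i}$, $\pa_{\eta_j}$.

For general $\Lambda$, the product just constructed resolves $P$. The
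closure of the fibre product $Z_k$ in it is locally defined by the
independent interior coordinates $u(1,q)$, $q>1$, belonging to $P$. It is
therefore an interior p-submanifold and inherits (O1) and (O2). Its
b-tangent bundle is the fibre product of the copies of $\bT M$ over
$\bT\Lambda$. So it satisfies (O3), is regular and resolves $\cV_0$. For an
admissible $F$, choose a basis of $\bV(B)$ consisting of a basis of
$\nul(P_B)_*$ and lifts of a basis of $\bV(\Lambda)$. The exponential
coordinates of the second group vanish on $Z_2$, by Lemma~\ref{exp}. Those
of the first group then satisfy \eqref{u}.
\end{proof}

\section{Rescaling a stretched product}\label{RP}

\begin{theorem}\label{step}
Let $X$ be a regular ordered product which resolves $\cV$ and a quotient
$F$. Let $\cV'$ be a rescaling of $\cV$ along $F$ by a ratio $x$ of two
scales of the same colour, one of which is basic for $F$. Then $\cV'$ is
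resolved by a regular ordered product $X'$, and the identity extends to
b-maps $\beta:X'[k]\longrightarrow X[k]$.
\end{theorem}

\begin{proof}
Call the basic scale $\sigma$. The other is $\sigma x^\epsilon$, where
$\epsilon=\pm1$. Only the scales of this colour will be changed, and `scale'
refers to them.

\emph{The spaces.} The set
\[
\Sigma=N_F\cap\{x(p)=x(q)=0\}\subset X[2]
\]
is compact. Cover it by finitely many open sets carrying coordinates
$u^\alpha$ as in \eqref{u}, for adapted bases, with $N_F=\{u^\alpha=0\}$ in
each. Choose smooth $\chi_\alpha\ge0$ supported in these sets, and
$\chi_0\ge0$ vanishing near $\Sigma$, with positive sum. For a common
multiple $L$ of the weights define $d\ge0$ on $X[2]$ by
\begin{equation}\label{d}
d^{2L}=x(p)^{2L}+x(q)^{2L}+\chi_0+
\sum_{\alpha,j}(\chi_\alpha u_j^\alpha)^{2L/w_j}.
\end{equation}
It vanishes exactly on $\Sigma$, is smooth elsewhere, and satisfies
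$d(p,p)\sim x(p)$. To the old scales on $Z_k$ we add the new scales
\begin{equation}\label{new}
\sigma(p)\,d(p,q)^\epsilon,\qquad p\ne q.
\end{equation}
Let $f$ consist of an embedding of $X[k]$, the $a/(a+a')$ for all scales,
and, for $p\ne q$, the bounded functions
\begin{equation}\label{gen}
d(p,q),\quad\frac{x(p)}{d(p,q)},\quad\frac{x(q)}{d(p,q)},\quad
\frac{(\chi_\alpha u_j^\alpha)(p,q)}{d(p,q)^{w_j}}.
\end{equation}
Define $X'[k]$ to be the closure of $f(Z_k)$. It maps continuously to
$X[k]$, and $X'[1]=M$. Fix $z'\in X'[k]$, with image $z\in X[k]$.

\emph{Clusters.} Call two indices linked if they are equal or if the
corresponding projection of $z$ lies in $\Sigma$. This is symmetric. If $p$
is linked to $q$ and $r$, all three distinct, then $u(p,q)$ and $u(p,r)$ are
independent interior coordinates, as is seen by applying $\cV$ in $q$ and in
$r$. So $z$ is a limit of interior points with $F(q)=F(p)=F(r)$, and $q$ is
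linked to $r$. We call the equivalence classes \emph{clusters}.

For each cluster with more than one element, fix an adapted basis near the
common image in $B$ and use it to define all the $u(p,q)$ in that cluster.
By uniqueness, near $z$,
\begin{equation}\label{cocycle}
u(q,p)=-u(p,q),\qquad u(p,r)=c(F(p),u(p,q),u(q,r)).
\end{equation}
By Lemma~\ref{order}, $\chi_\alpha u_j^\alpha$ has order $w_j$ in $x(p)$ and
$u$. Conversely $u_j$ has order $w_j$ in $x(p)$ and $\chi_\alpha u^\alpha$,
for any $\alpha$ such that $\chi_\alpha$ does not vanish at the point. Two
things follow. The functions $u_j(p,q)/d(p,q)^{w_j}$ are smooth at $z'$, and
$d(p,q)$ is bounded above and below by multiples of
\begin{equation}\label{size}
x(p)+x(q)+\sum_j|u_j(p,q)|^{1/w_j}.
\end{equation}
From \eqref{cocycle} and Lemma~\ref{order} we then get, within a cluster,
\begin{equation}\label{tri}
d(q,p)\lesssim d(p,q),\qquad d(p,r)\lesssim d(p,q)+d(q,r).
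\end{equation}
Flows of b-vector fields preserve monomials up to $\sim$, and $\sigma$ is
basic. So $\sigma(p)\sim\sigma(q)$ within a cluster. In view of \eqref{new},
the $d(p,q)$ and $x(p)$ belonging to one cluster are therefore linearly
ordered by size at $z'$.

For each $q$ which is not the least element of its cluster, choose $q^-<q$
in the cluster with $d(q^-,q)$ of the least possible size at $z'$. Set
\[
u_q=u(q^-,q),\qquad d_q=d(q^-,q).
\]
The edges $(q^-,q)$ form a tree on each cluster. We claim that near $z'$
\begin{equation}\label{path}
d_r\lesssim d(p,q)\ \text{ for each edge $(r^-,r)$ on the path from $p$ to
$q$.}
\end{equation}
To see this take $p<q$ and use induction on $q$. By the choice of $q^-$,
$d_q\lesssim d(p,q)$. If $p\ne q^-$ then $d(p,q^-)\lesssim d(p,q)$ by
\eqref{tri}. The path from $p$ to $q$ is the path from $p$ to $q^-$ followed
by $(q^-,q)$, so \eqref{path} follows.

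\emph{Coordinates.} Acting in $q$, $\cV$ annihilates the $u_r$ with $r<q$
and has full rank on $u_q$. So the $u_{q,j}$ are independent interior
coordinates at $z$. Complete them to a system $(\rho,u,\eta)$, where
$\rho_1,\dots,\rho_l$ is the list in (O2) for our colour and $\eta$ denotes
the remaining coordinates, of both types. Put $a_i=\rho_1\cdots\rho_i$, and
let $a(q)$ be the $a_i$ with $a_i\sim\sigma(q)$. It depends only on the
cluster of $q$.

Consider the levels at $z'$ of the $a_i$ and of the $a(q)d_q^\epsilon$. A
level containing some $a_i$ is represented by that $a_i$. In each of the
other levels select one $q$ with $a(q)d_q^\epsilon$ in it. For this $q$ both
$x(q)/d_q$ and $x(q^-)/d_q$ vanish at $z'$, since otherwise the level would
be that of an old scale $\sigma x^\epsilon$. By \eqref{size} we can select
$j$ such that $u_{q,j}/d_q^{w_j}$ does not vanish at $z'$. Represent the
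level by
\[
a(q)\,|u_{q,j}|^{\epsilon/w_j}.
\]
Since $x\lesssim d\lesssim1$, each of these levels lies between two old
ones. List all the representatives in decreasing order of size as
$1=\lambda_0,\lambda_1,\dots,\lambda_{l'}$. For each edge let $\lambda(q)$
represent the level of $a(q)d_q^\epsilon$, and set
\begin{equation}\label{coords}
\rho_i'=\frac{\lambda_i}{\lambda_{i-1}},\qquad
t_q=\Bigl(\frac{\lambda(q)}{a(q)}\Bigr)^{\epsilon},\qquad
U_{q,j}=\frac{u_{q,j}}{t_q^{w_j}}.
\end{equation}
These functions are smooth at $z'$, and $t_q/d_q$ is smooth and positive
there. As $d_q$ vanishes at $z'$, $t_q$ is a non-empty product of
consecutive $\rho_i'$. For each selected pair $(q,j)$, $U_{q,j}$ is the
constant $\pm1$.

Let $\Phi$ consist of the $\rho_i'$, the unselected $U_{q,j}$ and $\eta$.
There are $l'-l$ selected pairs, so $\Phi$ has the right number of
components. Its inverse is explicit: $\rho_i=a_i/a_{i-1}$ is a product of
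consecutive $\rho'$, and $u_{q,j}=t_q^{w_j}U_{q,j}$. These formulas define a
b-map to $X[k]$ from a neighbourhood $\Omega$ of $\Phi(z')$ in the model
corner, and on the interior it is inverse to $\Phi$.

\emph{Smoothness of $f$ in the chart.} If $p$ and $q$ are not linked then
$d(p,q)\sim1$ near $z$ and the functions \eqref{gen} are already smooth on
$X[k]$. Let $p\ne q$ be linked. Within their cluster each $t_r$ and each
$x(r)$ is $\sim(\lambda_i/a(p))^\epsilon$ for some $i$. So on $\Omega$ these
functions are linearly ordered by divisibility, consistently with their
sizes at $z'$. Let $t$ be the largest of the $t_r$ on the path from $p$ to
$q$. It divides the others on the path, and also $x(p)$ and $x(q)$. Applying
\eqref{cocycle} and Lemma~\ref{order} along the path gives
\[
u_j(p,q)\in t^{w_j}\CI(\Omega).
\]
The same then holds for $(\chi_\alpha u_j^\alpha)(p,q)$, so
$(d(p,q)/t)^{2L}$ is smooth on $\Omega$. By \eqref{path} it does not vanish
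at $\Phi(z')$. After shrinking $\Omega$,
\begin{equation}
d(p,q)\sim t.
\end{equation}
Thus the functions \eqref{gen} are smooth on $\Omega$ and every scale is
$\sim$ one of the $\lambda_i$. Hence the $a/(a+a')$ are smooth as well. By
Lemma~\ref{chart}, $X'[k]$ is a manifold with corners. We have also proved
(O2), and that $\beta$ is a b-map.

\emph{The structure maps.} Under a structure map a pair of variables pulls
back to a pair of variables, possibly equal. On the diagonal $d\sim x$ and
$\chi_\alpha u^\alpha=0$, so \eqref{new} then becomes $\sim$ the old scale
$\sigma x^\epsilon$. This proves (O1). With (O2) it shows that the
components of $f$ pull back to smooth functions, so the structure maps are
smooth.

Next we claim that, as modules of sections near $z'$,
\begin{equation}\label{cot}
\bT^*X'[k]=\beta^*\bT^*X[k]+
\operatorname{span}\bigl(d_q^{-w_j}\,\mathrm du_{q,j}\bigr).
\end{equation}
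Indeed $d_q\sim t_q$ and
\[
t_q^{-w_j}\,\mathrm du_{q,j}=\mathrm dU_{q,j}+w_jU_{q,j}\,\mathrm dt_q/t_q,
\]
so the right side is contained in the left. It contains the
$\mathrm da_i/a_i$ and the b-differentials of $\eta$. The selected pairs
give the remaining $\mathrm d\lambda_i/\lambda_i$, and then the other pairs
give the $\mathrm dU_{q,j}$. This proves \eqref{cot}. By counting, if forms
$\theta$ complete the $\mathrm du_{q,j}$ to a basis of $\bT^*X[k]$, then
they complete the $d_q^{-w_j}\mathrm du_{q,j}$ to a basis of $\bT^*X'[k]$.

At $\Pi(z')$ we may use the same edges $(q^-,q)$ for $q<k$. Let $\theta'$
complete the corresponding $\mathrm du_q$ to a basis on $X[k-1]$. By (O3)
this basis remains independent on $X[k]$. If $k$ has an edge, it remains so
when $\mathrm du_k$ is adjoined, as is seen by applying $\cV$ in the last
variable. Complete the result to a basis by forms $\theta''$. By
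\eqref{cot}, a basis of $\bT^*X'[k-1]$ pulls back to part of a basis of
$\bT^*X'[k]$, which is (O3). The remaining elements are
\begin{equation}\label{fibre}
\theta''\quad\text{and, if $k$ has an edge,}\quad
d_k^{-w_j}\,\mathrm du_{k,j}.
\end{equation}
They restrict to a basis of the dual of $\nul\Pi_*$.

\emph{The Lie algebroid.} Where $x>0$ in the last variable, $k$ has no edge
and $\cV'=\cV$, so nothing changes. Elsewhere $\cV$ has a basis consisting
of lifts $\hat W_i$ of an adapted basis and a basis of $\nul F_*$. A basis
of $\cV'$ results on replacing $\hat W_i$ by $x^{w_i}\hat W_i$. Let these
act in the last variable. They annihilate forms pulled back by $\Pi$ and
pair smoothly with $\theta''$. The only other non-zero pairings with
\eqref{fibre} are
\[
d_k^{-w_j}\,x(k)^{w_i}A_{ij}(F(k^-),u_k),
\]
which are smooth by Lemma~\ref{order}. So $\cV'$ lifts to $X'[k]$.

With $|w|=\sum w_j$, the determinant in Definition~\ref{resolves} has been
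multiplied by $(x(k)/d_k)^{|w|}$ if $k$ has an edge and by $x(k)^{|w|}$ if
not. It is therefore still a monomial. On the diagonal of $X'[2]$ there is
an edge wherever $x=0$, and $d\sim x$ there. So the determinant does not
vanish on the diagonal, and $X'$ resolves $\cV'$.
\end{proof}

\begin{proposition}\label{lift}
In Theorem~\ref{step}, suppose that $X$ also resolves a quotient $G$, and
that the rescaling is transversal to $G$ or pulled back through $G$. Then
$X'$ resolves $G$ as a quotient of $\cV'$.
\end{proposition}

\begin{proof}
Let $\zeta'\in X'[2]$ be a limit, over $U_G\times U_G$, of interior pairs
with $G(p)=G(q)$. Let $\zeta=\beta(\zeta')$ and let $y_0\in C$ be the common
image. If the rescaling is transversal, or if $\bar x(y_0)\ne0$, the
structure on $C$ is unchanged near $y_0$ and we pull back $u$ from $X[2]$.

Otherwise $\zeta\in\Sigma$. Choose a basis $W_i$ of $\cU$ near $y_0$ whose
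first $n$ elements lift an adapted basis on $B$ and whose other elements lie
in $\nul\bar F_*$. Put $w_i=0$ for $i>n$, so that the $\bar x^{w_i}W_i$ form
a basis of $\cU'$. Let $u$ satisfy \eqref{u} for $G$ and $W$. Its first $n$
components satisfy \eqref{u} for $F$.

Near $\zeta$ we have $x(p)\sim x(q)\sim\bar x(G(p))$. On the given interior
pairs $u=0$, so $d\lesssim x(p)$ on them. Hence the smooth function $x(p)/d$
does not vanish at $\zeta'$. It follows that, with $y=G(p)$, the functions
\[
\hat u_j=u_j/\bar x(y)^{w_j}
\]
are smooth near $\zeta'$ and vanish there. In the variables $(y,\hat u)$ the
lift of $\bar x^{w_i}W_i$ under $e_y$ is
\begin{equation}\label{hat}
\Bigl(\frac{\bar x(e_y(u))}{\bar x(y)}\Bigr)^{w_i}
\sum_j\bar x(y)^{w_i-w_j}A_{ij}(y,u)\,\pa_{\hat u_j}.
\end{equation}
The first factor is smooth, and so are the terms with $j>n$. For $j\le n$,
$A_{ij}$ vanishes if $i>n$ and is pulled back from $B$ if $i\le n$. So
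Lemma~\ref{order}, applied to the rescaling of $\cU$, shows that \eqref{hat}
is smooth. It equals $\pa_{\hat u_i}$ at $\hat u=0$. By the inverse function
theorem, the exponential coordinates for these vector fields are smooth
functions of $(y,\hat u)$ near $(y_0,0)$. They satisfy \eqref{u} for $\cU'$.
\end{proof}

\begin{theorem}\label{main}
Every iterated Lie structure on a compact connected manifold with corners is
resolved by a regular stretched product.
\end{theorem}

\begin{proof}
We show by induction that some regular ordered product resolves $\cV_i$ and
all the $F_j$ with $j>i$. For $i=0$ this is Proposition~\ref{base}. The
inductive step is Theorem~\ref{step} with Proposition~\ref{lift}. Now apply
Lemma~\ref{ordstr}.
\end{proof}

The composition of kernels with non-trivial asymptotics at all boundary
faces, the usual reason for building a triple space, follows.

\begin{corollary}
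Let $\cV$ be iterated, with the product $X$ of Theorem~\ref{main}, and let
$\mu$ be a positive smooth density on the bundle $\cV$. If $A$ and $B$ are
polyhomogeneous on $X[2]$, then $A(p,q)B(q,r)\mu(q)$ is a polyhomogeneous
fibre b-density for the projection $X[3]\longrightarrow X[2]$ omitting $q$.
If its index sets have positive real part at the hypersurfaces mapped onto
$X[2]$, then its integral over $q$ is polyhomogeneous on $X[2]$.
\end{corollary}

\begin{proof}
By regularity $\mu(q)$ is a monomial multiple of a positive smooth fibre
b-density. The two claims are then the pull-back theorem for b-maps and the
push-forward theorem for b-fibrations \cite{CCD}.
\end{proof}

\section{The known calculi}\label{KC}

\begin{theorem}\label{known}
The Lie algebras underlying the following calculi are iterated, and hence
are the Lie algebroids of regular stretched products.
\begin{enumerate}
\item The b-, zero, edge, edge-b, $\Theta$-, cusp, fibred cusp, scattering
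and $\mathbf a$-calculi.
\item The iterated edge, fibred corners and quasi-fibred boundary calculi,
of any depth.
\item The adiabatic, b-surgery, $\phi$-surgery and low energy scattering
calculi.
\end{enumerate}
Moreover, if $\cV$ is iterated then so are $x_H\cV$, for any boundary
hypersurface $H$, and the semiclassical structure $h\cV$ on
$M\times[0,1]_h$.
\end{theorem}

\begin{proof}
The identity of $M$ is admissible, all scales are basic for it, and every
rescaling is pulled back through it. As $x_H$ is a ratio of scales, we may
append the step $\cV\supset x_H\cV$. Taking the product of all the data with
$[0,1]_h$, as an additional parameter, then gives $h\cV$.

In the rest of the proof, unless stated otherwise, each hypersurface has its
own colour and all weights are $1$.

(1) The b-structure needs no step and the others need one. Let $\phi$ be a
fibration of a boundary hypersurface $\{x=0\}$ over a closed manifold,
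extended by a collar. Write $y$ and $z$ for base and fibre variables.
Rescaling by $x$ along $\phi$ gives $x\pa_x$, $x\pa_y$, $\pa_z$. This is the
edge structure \cite{Mazzeo}, and the zero structure if the fibres are
points. If the fibres have boundary it is the edge-b structure \cite{MVW}.
For a contact boundary take $\phi=\Id$, with weight $1$ on the contact
planes and $2$ on the remaining direction. This gives the $\Theta$-structure
\cite{EMM}.

Rescaling along $(x,\phi)$ gives $x^2\pa_x$, $x\pa_y$, $\pa_z$. This is the
fibred cusp structure \cite{phi}, with the cusp and scattering structures as
extreme cases. Suppose that the base is fibred again, with base and fibre
variables $y'$ and $y''$. Weight $a_1+a_2$ on $x\pa_x$ and $\pa_{y'}$, and
weight $a_2$ on $\pa_{y''}$, give the $\mathbf a$-structure \cite{GH}.

(2) Here each hypersurface has a fibration $\phi_H:H\longrightarrow Y_H$,
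and there is a partial order in which intersecting hypersurfaces are
comparable \cite{ALMP}. Extend the $\phi_H$ using compatible collars and
defining functions, as in \cite{DLR,CDR}. On the collar of $H$, the
functions $x_{H'}$ with $H'<H$ then factor through $\phi_H$, and so does
$\phi_{H'}$ near $H'$. Also $x_{H'}=1$ there if $H'\cap H=\emptyset$. Near a
corner $H_1\cap\dots\cap H_l$, $H_1<\dots<H_l$, there are coordinates
$(x_1,y_1,\dots,x_l,y_l,z)$ with
\[
\phi_{H_i}=(x_1,y_1,\dots,x_{i-1},y_{i-1},y_i).
\]
Set $v_H=\prod_{H'\ge H}x_{H'}$, so that locally $v_i=x_i\cdots x_l$. Extend
the partial order to a linear one and, in increasing order, rescale by $x_H$
along a map $F_H$ on the collar of $H$. Three choices give the three
structures:
\[
\begin{array}{lll}
F_H=\phi_H:&v_i\pa_{x_i},\ v_i\pa_{y_i},\ \pa_z&\text{(iterated edge),}\\
F_H=(\phi_H,x_H):&v_ix_i\pa_{x_i},\ v_i\pa_{y_i},\ \pa_z&
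\text{(fibred corners),}\\
F_H=(\phi_H,v_H):&v_i^2\pa_{v_i},\ v_i\pa_{y_i},\ \pa_z&
\text{(quasi-fibred boundary).}
\end{array}
\]
In the last line the $v_i$ replace the $x_i$ as interior coordinates.

In each case the step at $H'$ is pulled back through $F_H$ if $H'<H$, and is
transversal to it if $H'\cap H=\emptyset$. In the first two cases
admissibility is clear, and $x_H=x_H/1$. In the third, give all
hypersurfaces one colour, with the linear order. On the collar of $H$ the
scale belonging to $H$ is $\sim v_H$. The scales belonging to earlier
hypersurfaces differ from it by factors $x_{H'}$, $H'<H$. All of these are
basic, and they generate the defining functions of $Y_H\times[0,\infty)$. So
$F_H$ is admissible, and $x_H$ is the ratio of a basic scale to the next
one. This case includes the quasi-asymptotically conic and many-body
structures; see \cite{KR}.

(3) Now $\Lambda=[0,1]_\varepsilon$. The adiabatic structure of a fibration
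$\gamma$ is the rescaling of $\cV_0$ by $\varepsilon$ along
$(\gamma,\varepsilon)$. For surgery along a hypersurface $Y$ in a closed
manifold $Q$, take $M=[Q\times[0,1];Y\times\{0\}]$. Give the hypersurfaces
over $\varepsilon=0$ one colour, with the front face last. Up to $\sim$,
both $\varepsilon$ and the defining function $\rho$ of the front face are
scales, so $P$ is admissible. Then $\cV_0$ is the b-surgery structure
\cite{surgery}. A fibration $Y\longrightarrow Y'$ induces a map from a
neighbourhood of the front face to the surgery space of $(-1,1)\times Y'$,
for which all scales are basic. Rescaling along it by $\rho$ gives the
$\phi$-surgery structure \cite{ARS}. If instead $Y=\pa Q$, use the same
blow-up and ordering. The low energy structure \cite{GuH} is $x_H\cV_0$,
where $H$ is the lift of $Y\times[0,1]$.
\end{proof}

\begin{remark}\label{compare}
Two double spaces resolving the same $\cV$ agree near the diagonal, where
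exponential coordinates serve for both. They may differ elsewhere. For one
step with weights $1$ on a manifold with connected boundary, our $X'[2]$ is
the b-double space blown up along $\Sigma$. For the fibred cusp structure
this is the usual double space. For the edge structure it is the usual one
with the intersection of the left and right faces blown up. That does not
affect kernels vanishing to infinite order at those faces, so in both cases
the small algebra of \cite[\S8]{GP} is the classical one. In general we do
not claim that our double space is diffeomorphic to the published one.
\end{remark}

\section{Manifolds with boundary}\label{MB}

From now on $\Lambda$ is a point. In this section $M$ has no corners and $x$
defines its boundary. A Lie structure $\cV$ has \emph{constant type} if it
satisfies two conditions. It has local bases $x^{w_j}W_j$, where $w_j\ge0$
and the $W_j$ form a basis of $\bV(M)$. Its values span a subbundle of $TH$
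over each boundary component $H$. The weights are then the same, up to
order, all along $H$, and the subbundle defines a foliation of $H$.

\begin{theorem}\label{bdy}
For a Lie structure $\cV$ of constant type on a compact connected manifold
with boundary, the following are equivalent.
\begin{enumerate}
\item $\cV$ is resolved by a regular stretched product.
\item A neighbourhood of each boundary component has a fibration, with
compact connected fibres, whose vertical vector fields belong to $\cV$ and
whose fibres in the boundary are the leaves.
\item $\cV$ is iterated.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{main} shows that (3) implies (1).

Assume (2) and let $F:U\longrightarrow B$ be the fibration near $H$, with
$Y=\pa B$. We may take $x$ to be pulled back from $B$. Since $\cV$ contains
the vertical vector fields it is invariant under their flows, so it is the
preimage of a Lie structure $\cW$ on $B$. In a local basis $x^{w_j}W_j$ we
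may exchange some elements of weight zero for a vertical basis. Restricting
the others to a local section of $F$ gives a basis of $\cW$ of the same
form. The elements of $\cW$ vanish at $Y$ as ordinary vector fields. So
either all its weights are positive, or exactly one is zero and the
corresponding element is a non-zero multiple of $x\pa_x$ at $Y$. In the
first case $\cV$ is a rescaling of $\bV$ by $x$ along $F$.

In the second case a partition of unity gives $E\in\cW$ equal to $x\pa_x$
modulo $x\bV$. The flow of $E/x$, followed by a change of defining function,
gives a collar of $Y$ in which $E=x\pa_x$. Now $\cW$ is invariant under
$[E,\cdot\,]$ and contains $x^m\bV$ for large $m$. So it contains each term
of the Taylor series in $x$ of each of its elements. We may therefore
replace the $W_j$ of positive weight by their boundary values, less
multiples of $E$. This changes the determinant only by a non-vanishing
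factor, so we still have a basis. Thus $\cV$ is a rescaling of $\bV$ by $x$
along $U\longrightarrow B\longrightarrow Y$. The steps at different boundary
components are transversal, so (3) holds.

Assume (1). We use only the double space $X[2]$.

\emph{The groupoid.} Let $K$ be the boundary hypersurface of $X[2]$ which
meets the diagonal over $H$. Then $\Pi_L:K\longrightarrow H$ is a fibre
bundle with a section, so its fibres $K_p$ are compact connected manifolds
with corners. Let $\cG$ be the union of $Z_2$ and the interiors of these
hypersurfaces $K$. Both projections $\cG\longrightarrow M$ are submersions.
By regularity $\cV$, acting in the second variable, spans the tangent spaces
of the fibres $\cG_p$ of $\Pi_L$. For $p\in H$, $\cG_p$ is the interior of
$K_p$.

Write $(1,g)$ for the action in the second variable of a composite $g$ of
flows of $\cV$. As the $\cG_p$ are connected, $\cG$ is covered by charts
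\[
(m,u)\longmapsto(1,\exp(u\cdot V)g)(m,m),
\]
where $V$ is a local basis of $\cV$. If $(q,r)$ has coordinates $(q,u)$ in
such a chart, then $(p,r)=(1,\exp(u\cdot V)g)(p,q)$. So the composition of
pairs extends smoothly to $\cG$, as does the reflection. Thus $\cG$ is a
Hausdorff Lie groupoid; compare \cite{Debord}. Fix $p\in H$, with leaf $L$
and isotropy group $\Gamma$. Then $\Pi_R:\cG_p\longrightarrow L$ is a
principal $\Gamma$-bundle.

\emph{The leaves are compact.} Each point of $K_p$ has a neighbourhood with
connected interior which $\Pi_R$ maps into a foliation chart, and hence into
one plaque. So $\Pi_R:K_p\longrightarrow L$ is continuous for the leaf
topology, and $L$ is compact. Let $\Gamma^\circ$ be the identity component.
Since $K_p$ and $\cG_p$ have the same fundamental group, $\Pi_R$ lifts to a
map of $K_p$ onto the covering $\cG_p/\Gamma^\circ$ of $L$. This covering is
therefore compact, and $\Gamma$ has finitely many components.

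\emph{The isotropy groups are contractible.} Suppose that $\gamma\in\Gamma$
has finite order $n$. The composable $n$-tuples in $\cG$ whose product is a
unit form a manifold with boundary, with interior $Z_n$. The cyclic group
acts on it by permutation and fixes the boundary point
$(\gamma,\dots,\gamma)$. It therefore fixes the inward normal geodesic from
that point, for an invariant metric. The fixed points in $Z_n$ are tuples of
units, so $\gamma$ is a limit of units and hence is a unit. Thus $\Gamma$
has no non-trivial compact subgroup. A Lie group with finitely many
components is diffeomorphic to the product of a maximal compact subgroup and
a Euclidean space, so $\Gamma$ is contractible.

\emph{The fibration.} We can now choose a section
$s:L\longrightarrow\cG_p$. Let $T\subset M$ be a small half-ball transversal
to $L$ at $p$. Since $\Pi_L$ is a submersion and $L$ is compact, $s$ extends
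to
\begin{equation}\label{section}
s:T\times L\longrightarrow\cG,\qquad\Pi_Ls(t,l)=t.
\end{equation}
The map $\Pi_Rs$ is the identity on $L$ and induces isomorphisms on the
normal spaces. After shrinking $T$ it is a diffeomorphism onto a
neighbourhood of $L$. Vector fields along the factor $L$ are mapped by $s$
into $\nul(\Pi_L)_*$, and so by $\Pi_Rs$ into $\cV$. This proves (2) near
each leaf. In particular the foliation is a fibration
$\phi:H\longrightarrow Y$.

It remains to patch. Suppose that a fibration as in (2) is given near
$\phi^{-1}(Y_1)$, with $Y_1$ closed, and let $Y_2\subset Y$ be a closed
ball. Trivialize $\phi$ near $Y_2$, with fibre $L$, and extend a section
there to a transversal $T$ in $M$. Near $(Y_1\cap Y_2)\times L$ the
trivialization extends to one of the given fibration. The extension is
$\Pi_Rs$ for a smooth map $s$ as in \eqref{section}, because it is locally
obtained from $T$ by flows of vertical vector fields, and these lie in
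$\cV$. Over the boundary, $s$ is a section of a bundle with contractible
fibre $\Gamma$. So, without changing it near $(Y_1\cap Y_2)\times L$, we can
extend it over the boundary near $Y_2\times L$, and then into the interior
using the submersion $\Pi_L$. As before, $\Pi_Rs$ defines a fibration of the
required kind near $\phi^{-1}(Y_2)$. It agrees with the given one near
$\phi^{-1}(Y_1\cap Y_2)$, so the two combine near $\phi^{-1}(Y_1\cup Y_2)$.
Finitely many such steps prove (2).
\end{proof}

So, for constant type, a regular double space exists only if a whole regular
stretched product does. The foliated cusp structure of \cite{Rochon} has
constant type. It therefore has no regular stretched product if some leaf is
non-compact or has holonomy.

\section{The obstruction at corners}\label{OC}

Suppose that $M$ has an open subset $[0,\delta)_x^l\times O$, where $O$ has
no boundary, on which $\cV$ has the basis
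\begin{equation}\label{model}
x_i\pa_{x_i},\ 1\le i\le l,\qquad x^{w_a}Y_a,\ 1\le a\le m.
\end{equation}
Here the $Y_a$ form a frame on $O$ and the $w_a$ are multi-indices.

\begin{theorem}\label{corner}
If $\cV$ is resolved by a stretched product, not necessarily regular, then
\begin{enumerate}
\item[$(*)$] each $w_a$ is a multiple of the indicator function of its
support $A_a$, and $\{1,\dots,l\}$ can be divided into linearly ordered
classes so that each non-empty $A_a$ is a final segment of a class.
\end{enumerate}
Only the spaces $X[k]$ with $k\le3$ are needed for this. Conversely, if
$(*)$ holds, then the structure on $[0,1]^l\times(\bbR/\mathbb Z)^m$ spanned
by the $x_i(1-x_i)\pa_{x_i}$ and $x^{w_a}\pa_{y_a}$ is iterated, and so is
resolved by a regular stretched product.
\end{theorem}

The difficulty is that nothing is assumed about how the spaces were built.
The following lemma shows that a triple space forces the double space to
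compare $x^{w_a}(p)$ with $x^{w_a}(q)$. Fix $o\in O$. For
$h\in(0,\infty)^l$ and large $T$ put
$p_T(h)=(e^{-Th_1},\dots,e^{-Th_l},o)$.

\begin{lemma}\label{wall}
Suppose that $\zeta_T=(p_T(h),p_T(h'))$ converges to $\zeta\in X[2]$ along a
sequence $T\to\infty$. Let $K$ be a boundary hypersurface whose defining
function is $O(e^{-cT})$ at $\zeta_T$, for some $c>0$. If
$w_a\cdot h\ge w_a\cdot h'$, then $x^{w_a}(p)$ vanishes on $K$ to at least
the order of $x^{w_a}(q)$.
\end{lemma}

\begin{proof}
Let $\theta_a$ be the coframe dual to $Y_a$. The forms
\[
\omega_a(p,q)=\theta_a(p)-\theta_a(q)
\]
are smooth sections of $\bT^*X[2]$ over the patch. Measure them with a
smooth metric on that bundle, for $p$ and $q$ near $(0,o)$. Pull-back by a
b-submersion of compact spaces changes norms by bounded factors, and on
$X[3]$ we have $\omega_a(p,r)=\omega_a(p,q)+\omega_a(q,r)$. Hence
\begin{equation}\label{quasi}
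|\omega_a(p,r)|\le C\max(|\omega_a(p,q)|,|\omega_a(q,r)|).
\end{equation}

Along the diagonal, $\bT X[2]$ is spanned by the b-tangent bundle of the
diagonal and the basis \eqref{model} acting in $q$. So
$|\omega_a(p,p)|\lesssim x^{w_a}(p)$. The flows of the $x_i\pa_{x_i}$ in $q$
are smooth on $X[2]$ and preserve $\omega_a$. The same bound therefore holds
for pairs over $o$ whose coordinates $\log x$ differ by at most $1$. Divide
the segment from $Th$ to $Th'$ into $2^\nu=O(T)$ pieces of length at most
$1$ and apply \eqref{quasi} in $\nu$ rounds. As a linear function on a
segment is extremal at the ends,
\begin{equation}\label{bound}
|\omega_a(\zeta_T)|\lesssim T^{C'}\max(x^{w_a}(p),x^{w_a}(q)).
\end{equation}
In particular $\omega_a(\zeta)=0$ for $a\in\cA=\{a;w_a\ne0\}$.

Near $\zeta$ let $E\subset\nul(\Pi_L)_*$ be the common null space of the
$\mathrm dx_i/x_i$ and the $\theta_a$, $a\notin\cA$, all taken in $q$. It is
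a subbundle, because the dual vector fields belong to $\cV$. In the interior
it is spanned by the $Y_a(q)$, $a\in\cA$. Let $J$ be the value of
$\bigwedge_{a\in\cA}\theta_a(q)$ on a local basis of $E$. Since
$\theta_a(q)=-\omega_a$ on $E$, we have
$|J|\lesssim\prod_{a\in\cA}|\omega_a|$.

For $b\in\cA$ lift $Y_b$ under $\Pi_L$ to a b-vector field $T_b$.
Subtracting multiples of the $x_i\pa_{x_i}$ and $Y_a$, $a\notin\cA$, acting
in $q$, we may suppose that
\[
T_b=Y_b(p)+\sum_{a\in\cA}t_{ba}Y_a(q),\qquad
t_{ba}=\delta_{ba}-\omega_a(T_b).
\]
The matrix $t$ is smooth and is the identity at $\zeta$. Both
$x^{w_b}(p)(T_b-Y_b(p))$ and $x^{w_b}(q)Y_b(q)$ are smooth sections of $E$.
For $S\subset\cA$, take the determinant of the first sections for $b\in S$
and the second for $b\notin S$. Dividing by a principal minor of $t$ shows
that
\[
f_S=J^{-1}\prod_{b\in S}x^{w_b}(p)\prod_{b\in\cA\setminus S}x^{w_b}(q)
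\]
is smooth near $\zeta$.

Take $S=\{b\in\cA;w_b\cdot h<w_b\cdot h'\}$. By \eqref{bound},
$|f_S(\zeta_T)|$ is bounded below by a power of $T$, so $f_S$ does not
vanish identically on $K$ near $\zeta$. We may assume that $a\in\cA$, and by
hypothesis $a\notin S$. Since $f_{S\cup\{a\}}=f_S\,x^{w_a}(p)/x^{w_a}(q)$ is
smooth, the ratio has no pole on $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{corner}]
Let $h^1,h^2,h^3\in(0,\infty)^l$. Pass to a sequence $T\to\infty$ along
which $(p_T(h^1),p_T(h^2),p_T(h^3))$ converges in $X[3]$. For each boundary
hypersurface $K$ through the limit, let $e^p(K)$ be the vector of orders of
vanishing of the $x_i(p)$ on $K$. As the projections to $M$ are
b-fibrations, it is zero or a standard basis vector. If some $e^p(K)$ is
non-zero then $-T^{-1}\log\rho_K$ is bounded, and we may assume that it
converges to $\lambda_K\ge0$. Then
\begin{equation}\label{sum}
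h^p=\sum_K\lambda_Ke^p(K),\qquad p=1,2,3.
\end{equation}
Suppose that $\lambda_K>0$. Unless $e^p(K)=e^q(K)=0$, the projection to the
pair $(p,q)$ maps $K$ onto a hypersurface of $X[2]$ whose defining function
is exponentially small along the sequence. Lemma~\ref{wall} and its
reflection give
\begin{equation}\label{equal}
w_a\cdot h^p=w_a\cdot h^q\ \Longrightarrow\
w_a\cdot e^p(K)=w_a\cdot e^q(K).
\end{equation}
All this applies equally to any subset of the $x_i$, since the others can be
taken positive and absorbed into $O$. We use it three times.

Suppose that some $w_a$ has two different positive entries, and retain those
two variables. Choose $h^1\ne h^2$ with $w_a\cdot h^1=w_a\cdot h^2$. Since
$w_a$ takes different values at zero and the two basis vectors,
\eqref{equal} gives $e^1(K)=e^2(K)$ whenever $\lambda_K>0$. This contradicts
\eqref{sum}. So each $w_a$ is a multiple of an indicator function.

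Suppose that two supports meet and neither contains the other. Retaining
three variables, the two weights become multiples of $(1,0,1)$ and
$(0,1,1)$. Together they separate zero and the three basis vectors, but they
both vanish on $(1,1,-1)$. Taking $h^1-h^2=(1,1,-1)$ gives the same
contradiction. So the supports are nested or disjoint.

Suppose that two disjoint non-empty supports lie in a third. Retaining two
variables, the three weights become multiples of $(1,0)$, $(0,1)$ and
$(1,1)$. Take $h^1=(2,2)$, $h^2=(2,1)$ and $h^3=(1,2)$. Write $|e|$ for the
sum of the entries of $e$. For $\lambda_K>0$, \eqref{equal} gives
\[
e^1_1=e^2_1,\qquad e^1_2=e^3_2,\qquad|e^2|=|e^3|.
\]
As $e^1$ has at most one non-zero entry, $|e^1|\le|e^2|$. By \eqref{sum},
$4=|h^1|\le|h^2|=3$, which is absurd.

So the maximal supports are disjoint, and the supports contained in each
form a chain. This is $(*)$.

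For the converse use the classes in $(*)$ as colours, and give each
hypersurface $\{x_i=1\}$ its own colour. For $w_a\ne0$, $x^{w_a}$ is a power
of a scale. Rescale by that scale along the map $y_a$, with the power as
weight. Each such step is transversal to the later ones, so the structure is
iterated.
\end{proof}

The structure of Mazzeo and Vasy \cite{MV} on the compactification of
$\mathrm{SL}(3)/\mathrm{SO}(3)$ has the form \eqref{model} with weights
$(1,0)$, $(0,1)$ and $(1,1)$. It is an edge structure at the interior of
each boundary hypersurface, yet it has no triple space over that
compactification.

\end{document}
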